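\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}\newcommand{\FF}{\mathbb F}
\newcommand{\bR}{\mathbf R}\newcommand{\bM}{\mathbf M}\newcommand{\bS}{\mathbf S}\newcommand{\bH}{\mathbf H}\newcommand{\bB}{\mathbf B}
\newcommand{\cO}{\mathcal O}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cW}{\mathcal W}\newcommand{\cV}{\mathcal V}
\newcommand{\fA}{\mathfrak A}\newcommand{\fC}{\mathfrak C}\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\ord}{ord}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
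\newtheorem{lemm}[theo]{Lemma}
\newtheorem{exam}[theo]{Example}

\title{Compactified moduli spaces of rational curves of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chung, Hong and Kiem related the Kontsevich, Simpson and Hilbert compactifications of the space of rational curves of degree $d\le3$ in a projective homogeneous variety by explicit blow-ups and blow-downs. We relate the normalizations of these spaces in this way for every degree and every projective variety. We show that for $d\ge4$ the centers cannot in general be smooth, and that the Hilbert compactification need not map to the Simpson compactification. For $d=4$ and homogeneous targets we determine the singularities of the Simpson compactification and construct a small resolution. For Grassmannians we calculate its intersection Betti numbers.
\end{abstract}
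\maketitle

\section{Introduction}
Fix a complex projective variety $X\subset\PP^r$ and an integer $d\ge2$. Let $\bR$ be an irreducible component, with its reduced structure, of the space of smooth rational curves of degree $d$ in $X$. Each way of letting the curves degenerate gives a compactification of $\bR$.

\medskip\noindent$\bullet$ \textbf{Kontsevich compactification}: the closure $\bM$ in the moduli space of stable maps of genus $0$.

\noindent$\bullet$ \textbf{Simpson compactification}: the closure $\bS$ in the moduli space of stable sheaves with Hilbert polynomial $dm+1$.

\noindent$\bullet$ \textbf{Hilbert compactification}: the closure $\bH$ in the Hilbert scheme.

\noindent$\bullet$ \textbf{Alexeev--Knutson compactification}: the closure $\bB$ in the moduli space of \emph{branchcurves}, that is, of finite maps from reduced curves \cite{AK}.

\medskip\noindent\textbf{Problem:} Pass from any of these spaces to the others by blow-ups and blow-downs with explicit centers.

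\medskip
After work of Kiem and Chung--Kiem on $\PP^r$ \cite{Kiem,CK}, the following solution was found in low degree.

\begin{theo}[Chung--Hong--Kiem \cite{CHK}]\label{old}
Let $X$ be homogeneous and $d\le3$. Then $\bM$ and $\bS$ are joined by an explicit sequence of weighted blow-ups and blow-downs along smooth orbifold centers. Moreover, $\bH$ is either $\bS$ or a smooth blow-up of $\bS$.
\end{theo}

For $d\ge4$ we know of partial results only. Chen and Coskun \cite{CC} describe the contraction $\bM\to\bB$ for $\PP^r$ in all degrees, but identify $\bS$ as a flip only for $d=3$. Choi, Chung and Maican \cite{CCM} study the components of the Simpson space of quartics in $\PP^3$. The space of sheaves on rational plane quartics is described in \cite{Chung} and resolved in \cite{CKim}.

We remove both the bound on $d$ and the hypothesis on $X$. A \emph{genus zero curve} is a projective Cohen--Macaulay curve $C$, possibly non-reduced, with $h^0(\cO_C)=1$ and $h^1(\cO_C)=0$. A superscript $\nu$ denotes normalization, and \emph{every blow-up is followed by normalization}. The blow-ups of $\bB^\nu$ in (3) and (4) below are made on the moduli stack, after which we pass to coarse spaces.

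\begin{theo}\label{main}
Let $X$ be any projective variety and let $d\ge2$.
\begin{enumerate}
\item Every point of $\bS$ is $f_*\cO_C$ for a unique finite map $f:C\to X$ from a genus zero curve.
\item $\bM^\nu$ is the blow-up of $\bB^\nu$ along the direct image of $\cO(-N\Delta)$, where $\Delta$ is the boundary divisor and $N$ is sufficiently divisible. It is an isomorphism over the curves having no point with four or more branches.
\item There are two sequences of $d-1$ blow-ups with the same end,
\[\bB^\nu=\bB_0\leftarrow\cdots\leftarrow\bB_{d-1}\cong\bS_{d-1}\to\cdots\to\bS_0=\bS^\nu .\]
The center $\Gamma_e\subset\bB_{e-1}$ is the Harder--Narasimhan stratum where the family $f_*\cO_C$, after $e-1$ elementary modifications, has a destabilizing subsheaf of degree $e$. The center in $\bS_{e-1}$ is the pull-back of a subscheme $\Sigma_e\subset\bS^\nu$ supported on the locus $\deg C_\red\le e$.
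\item The blow-up of $\bB^\nu$ along the determinantal scheme of maps which are not embeddings is also the blow-up of $\bH^\nu$ along a subscheme $\Sigma$ supported on the locus of non-reduced schemes.
\end{enumerate}
Equations for $\Sigma_e$ and $\Sigma$ are given by the traces \eqref{trace}.
\end{theo}

Unlike Theorem \ref{old}, this does not assert that the centers are smooth or that $\bH$ lies over $\bS$. Both properties fail from degree four on.

\begin{theo}\label{sharp}
Let $d\ge4$.
\begin{enumerate}
\item Suppose that $X$ is homogeneous and that the curves in $\bR$ are homologous to a union of $d$ distinct lines through a point, as happens for Grassmannians. Then $\bS^\nu$ is not $\QQ$-factorial. In particular, no sequence of weighted blow-ups and blow-downs of orbifolds along smooth centers joins $\bM$ to $\bS$ or to $\bS^\nu$.
\item If $X=\PP^r$ with $r\ge4$, then $\bH^\nu\dashrightarrow\bS$ is not a morphism.
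\end{enumerate}
\end{theo}

In degree four the singularities can be described completely.

\begin{theo}\label{four}
Let $X$ be homogeneous and $d=4$. Then $\bS$ is normal with rational singularities. It is singular exactly at the sheaves $f_*\cO_C$ such that $C$ has a point of embedding dimension four. It has a projective small resolution $\widetilde\bS\to\bS$ whose nontrivial fibers are $\PP^1$ or $\PP^5$.
\end{theo}

For Grassmannians, Theorem \ref{betti} gives the Betti numbers of $\widetilde\bS$, which are the intersection Betti numbers of $\bS$. We do not give a factorization of $\bM\dashrightarrow\widetilde\bS$ with smooth centers, nor the Betti numbers of $\bH$ in degree four.

\subsection{Outline of the paper}
In \S2 we show that the sheaves which occur have Harder--Narasimhan filtrations of length at most two, indexed by one integer $e$. In \S3 we show that a blow-up and an elementary modification raise $e$. The composite of the modifications is a map of vector bundles. Its ideals of minors can be recovered on $\bS^\nu$ from traces, and this gives the blow-downs. The result is the following diagram.
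\[\xymatrix@C=1.6pc@R=1.6pc{
&\bB'\ar[dl]_{\Sigma}\ar[dr]&\bM^\nu\ar[d]&\bB_{d-1}\ar[dl]^{\Gamma_\bullet}\ar[dr]^{\Sigma_\bullet}\\
\bH^\nu&&\bB^\nu&&\bS^\nu}\]
Theorems \ref{four} and \ref{sharp} are proved in \S4, and the Betti numbers are calculated in \S5.

Elementary modification goes back to Langton \cite{Langton}. It is combined with blow-ups of unstable loci in \cite{CK,CHK,Yamada}, and the scheme structure that we use on these loci is Nitsure's \cite{Nitsure}. For $d=3$ the factorization of \cite{CHK} is finer than ours, since it blows up the two components of the second unstable locus separately. The two-sided picture is modeled on complete collineations \cite{Thaddeus}. The trace ideals are modeled on the ideals of alternating functions of \cite{Haiman,ES}. For twisted cubics in $\PP^3$, a description as in Theorem \ref{main}(1) follows from \cite{FT,HSS}.

\section{Preliminaries}
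\subsection{Sheaves with one section}
Call a coherent sheaf $F$ on $X$ \emph{admissible} if it is pure of dimension one with $h^0(F)=1$ and $h^1(F)=0$. Call a sheaf of dimension at most one \emph{acyclic} if $h^0=h^1=0$. The degree of a sheaf is the coefficient of $m$ in its Hilbert polynomial. An acyclic sheaf of degree $0$ is zero.

\begin{lemm}\label{core}
Let $F$ be admissible.
\begin{enumerate}
\item There is a smallest subsheaf $F^c\subset F$ with $\chi=1$, called the \emph{core}. It is admissible and stable, and $F/F^c$ is acyclic. Thus $F$ is stable if and only if $e(F):=\deg F^c$ equals $\deg F$.
\item $\Hom(F^c,G)=0$ whenever $H^0(G)=0$.
\item A map $F_1\to F$ of admissible sheaves which is nonzero on $H^0$ induces a surjection $F_1^c\to F^c$ with acyclic kernel.
\item If $F$ is an $\cO_X$-algebra, then $F^c$ is a subalgebra.
\end{enumerate}
\end{lemm}
\begin{proof}
Every subsheaf has $\chi\le1$, and equality forces it to be admissible with acyclic quotient. If $\chi(F')=\chi(F'')=1$, then $\chi(F'\cap F'')=2-\chi(F'+F'')\ge1$. So a subsheaf of least degree with $\chi=1$ is contained in all the others. Its proper subsheaves have $\chi\le0$, which gives (1).

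Every nonzero quotient of $F^c$ therefore has $\chi\ge1$ and hence a section. This gives (2). In (3), the image of $F_1^c$ lies in $F^c$ by (2) and has $\chi\ge1$, so it equals $F^c$. The cohomology sequence shows that the kernel is acyclic. Finally, two applications of (2) give
\[\Hom(F^c\otimes F^c,F/F^c)=\Hom(F^c,\mathcal Hom(F^c,F/F^c))=0.\qedhere\]
\end{proof}

When $F$ is unstable, $F^c\subset F$ is its Harder--Narasimhan filtration.

\subsection{Genus zero curves}
Let $\fA(X)$ be the stack of finite maps $f:C\to X$ of degree $d$ from genus zero curves. Equivalently, it parameterizes commutative $\cO_X$-algebras which are admissible of degree $d$. It is of finite type, because admissible sheaves are $1$-regular. We call $f$ \emph{S-stable} if $f_*\cO_C$ is stable, and we write $\fA^s(X)$ for the open substack of such maps. By Lemma \ref{core}, every $f$ has a unique factorization
\begin{equation}\label{fact}
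C\to C'\to X,\quad C'\text{ of genus zero},\quad\cO_{C'}\subset\cO_C,\quad C'\to X\text{ S-stable}.
\end{equation}
A finite map $p:C\to\PP^1$ of degree $d$ is flat, and the trace splits it as
\begin{equation}\label{split}
p_*\cO_C=\cO\oplus V\otimes\cO(-1),\qquad\dim V=d-1.
\end{equation}

The next lemma is a special case of results of Van den Bergh \cite[\S3.5]{VdB}. It is needed in full only in \S5.

\begin{lemm}\label{simple}
The acyclic modules on a genus zero curve $C$ form an abelian category of finite length, which contains the nilradical of $\cO_C$. Its simple objects are the sheaves $\cO_{C_i}(-1)$ on the components $C_i\cong\PP^1$ of $C_\red$.
\end{lemm}
\begin{proof}
The image of a map of acyclic sheaves is acyclic, and the degree bounds lengths. The nilradical is acyclic since $H^0(\cO_C)=H^0(\cO_{C_\red})$. Also $H^1(\cO_{C_i})=0$, so $C_i\cong\PP^1$.

Let $L=p^*\cO(1)$ and form the universal extension $0\to L^{-1}\to P\to H^1(L^{-1})\otimes\cO_C\to0$. Then $P$ is an acyclic vector bundle, and $\Ext^i(P,S)=H^i(S\otimes L)$ for acyclic $S$. So $P$ is a projective generator. The projective cover $P_S$ of a simple object $S$ is a summand of $P$, hence a vector bundle with $\chi=0$. By Riemann--Roch it has negative degree on some $C_i$. Thus $\Hom(P_S,\cO_{C_i}(-1))\ne0$, and $S=\cO_{C_i}(-1)$.
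\end{proof}

\subsection{Branchcurves and arcs}
From here to the end of \S3 we replace $\bR$ by its normalization. Branchcurves with fixed Hilbert polynomial form a proper Deligne--Mumford stack \cite{AK}. Let $\cB_0$ be the normalized closure of $\bR$ in this stack, with universal curve $\pi:\cC\to\cB_0$. Its coarse space $\bB^\nu$ is projective, and Stein factorization gives a surjective morphism $\bM^\nu\to\bB^\nu$ \cite{AK,CC}. The fibers of $\cC$ are thus trees of smooth rational curves which meet like coordinate axes.

\begin{lemm}\label{rigid}
Let $\Theta$ be a smooth complete connected curve. Let $\Theta\to\cB_0$ be a family in which the image $f(C)\subset X$ is constant. If $\pi_*\cO_\cC(m)$ has degree $0$ on $\Theta$ for some $m\ge1$, then $\Theta\to\bB^\nu$ is constant.
\end{lemm}
\begin{proof}
Choose a finite linear projection $f(C)\to\PP^1$. Then \eqref{split} defines a bundle $\cV$ on $\Theta$ with $\det\pi_*\cO_\cC(m)=(\det\cV)^m$, so $\deg\cV=0$. The discriminant is a section of $(\det\cV)^{-2}\otimes H^0(\cO_{\PP^1}(2d-2))$. It vanishes nowhere on $\Theta$, because the curves are reduced. Hence the branch divisor of $C\to\PP^1$ is constant.

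Monodromy leaves finitely many choices for the normalization of $C$. The curve $C$ is obtained from it by identifying points over the branch divisor, and there are finitely many maps $C\to f(C)$ over $\PP^1$. So the family has finitely many isomorphism classes.
\end{proof}

An \emph{arc} is a morphism $\gamma:\Spec\CC((\tau))\to\bR$. After extracting a root of $\tau$, it extends over $O=\CC[[\tau]]$ in each of our compactifications. Every point of a compactification is the limit of an arc.

On a normal compactification, a function on $U\cap\bR$ is regular on the open set $U$ if it has order $\ge0$ along all arcs with limit in $U$. It follows that an ideal $J$ equals $\cO(-D)$, for a Cartier divisor $D$, if $\ord_\gamma J=\ord_\gamma D$ for all $\gamma$. By blowing up their product, we also see that two ideals with the same orders have the same integral closure.

\section{Comparison results for all $d$}
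\subsection{Blow-ups}
The following proposition is the inductive step.

\begin{prop}\label{step}
Let $1\le e<d$. Let $\cF$ be a flat family of admissible sheaves of degree $d$ over a variety $T$, whose general member is stable. Suppose that $e(F)\ge e$ for all members $F$.
\begin{enumerate}
\item The relative Quot scheme $\Gamma$ of quotients with Hilbert polynomial $(d-e)m$ is a closed subscheme of $T$, supported where $e(F)=e$.
\item Let $\cQ$ be the universal quotient, and let $T'\to T$ be the blow-up of $\Gamma$, with exceptional divisor $E$. Then $\cF'=\ker(\cF_{T'}\to\cQ_E)$ is a flat family of admissible sheaves, and $e(F')\ge e+1$ for all its members $F'$.
\end{enumerate}
\end{prop}
\begin{proof}
The kernel of such a quotient has $\chi=1$ and degree $e$, so it is the core. The tangent space of the Quot scheme of $F$ there is $\Hom(F^c,F/F^c)=0$. Thus $\Gamma\to T$ is proper, injective and unramified. This proves (1).

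The sheaf $\cQ_E$ has Tor-dimension one over $T'$, so $\cF'$ is flat. Let $y\in E$ lie over $x\in\Gamma$, let $F$ be the fiber of $\cF$ at $x$, and put $Q=F/F^c$. The fiber of $\cF'$ at $y$ is an extension
\[0\to Q\to F'\to F^c\to0,\]
so it is admissible. By Lemma \ref{core}(3), $e(F')\ge e$, and equality would split the extension. Suppose that there is a retraction $F'\to Q$.

Let $A=\cO_{T,x}$, let $I\subset A$ be the ideal of $\Gamma$, and let $t$ be an equation of $E$ at $y$. The map $l:I\to\CC$, $a\mapsto(a/t)(y)$, is $A$-linear and onto. Let $J$ be its kernel. Put $K=\ker(\cF_A\to\cQ)$ and let $\rho$ be the composite $K\to F'\to Q$. For $a\in I$ and a local section $s$ of $\cF_A$ with image $\bar s$ in $Q$, we have $\rho(as)=l(a)\bar s$.

Hence $\cQ'=\cF_A/\ker\rho$ is killed by $J$, it satisfies $\cQ'/I\cQ'=\cQ$, and $(I/J)\otimes\cQ'\to I\cQ'=Q$ is an isomorphism. By the local criterion, $\cQ'$ is flat over $A/J$. So $\Spec A/J\subset\Gamma$, which contradicts $J\subsetneq I$.
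\end{proof}

The construction commutes with \'etale base change, so it applies to $\cB_0$. Start with $\cF_0=f_*\cO_\cC$ and take $e=1,\dots,d-1$ in turn. We obtain blow-ups $\cB_e\to\cB_{e-1}$ with centers $\Gamma_e$, exceptional divisors $E_e$ and families $\cF_e$. Let $\bB_e$ be the coarse space of $\cB_e$.

The section $1$ of $\cF_0$ lies in every $\cF_e$, since the quotients are acyclic. All members of $\cF_{d-1}$ are stable. We get a surjective birational morphism $\bB_{d-1}\to\bS^\nu$, and in particular every sheaf in $\bS$ is admissible. Theorem \ref{main}(1) now follows from the next proposition.

\begin{prop}\label{modular}
The morphism $f\mapsto f_*\cO_C$ is a closed immersion of $\fA^s(X)$ into the open subscheme of admissible sheaves in the Simpson moduli space.
\end{prop}
\begin{proof}
This open subscheme represents families $\cG$ of stable admissible sheaves with a section $s$ that is nonzero on each fiber. For a fiber $G$ put $\bar G=G/\cO_Xs$. Since $G$ is simple, $\Hom(\bar G,G)=0$. Lemma \ref{core}(2) then gives
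\begin{equation}\label{van}
\Hom(G\otimes\bar G,G)=\Hom(G,\mathcal Hom(\bar G,G))=0.
\end{equation}
Two products on $\cG$ with unit $s$ differ by a map $\cG\otimes(\cG/\cO s)\to\cG$. Over an Artin local base this vanishes, by \eqref{van} and the filtration of the target by powers of the maximal ideal. So it vanishes over any noetherian base, and our morphism is a monomorphism.

Over a discrete valuation ring, a product with unit $s$ on the generic fiber has no pole, since its leading term would be a nonzero element of \eqref{van}. So the morphism is also proper.
\end{proof}

We next compute the composite of the modifications. Fix an arc, pull back all the families to $O$, and put $W_e=H^0(\cF_e(1))$. These are free $O$-modules of rank $d+1$, with $W_e\subset W_{e-1}$. Put $a_0=0$ and $a_e=\ord_\gamma(E_1+\dots+E_e)$.

\begin{lemm}\label{elem}
The elementary divisors of $W_{d-1}\subset W_0$ are $1,1,\tau^{a_1},\dots,\tau^{a_{d-1}}$.
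\end{lemm}
\begin{proof}
Let $t=\tau^{a_e-a_{e-1}}$. We claim that $W_e=W_{d-1}+tW_{e-1}$. This is clear if $t=1$. Otherwise $W_{e-1}/W_e=H^0(\cQ(1))$ is free of rank $d-e$ over $O/t$. So $W_e/tW_{e-1}$ is a direct summand of $W_{e-1}/tW_{e-1}$. Its closed fiber is $H^0(F^c(1))$, where $F$ is the closed fiber of $\cF_{e-1}$. By Lemma \ref{core}(3), the closed fiber of $\cF_{d-1}$ maps onto $F^c$ with acyclic kernel. Hence $W_{d-1}$ maps onto $H^0(F^c(1))$, and Nakayama's lemma proves the claim.

By induction $W_e=W_{d-1}+\tau^{a_e}W_0$. So the module $M=W_0/W_{d-1}$ is killed by $\tau^{a_{d-1}}$, and $\tau^{a_{e-1}}M/\tau^{a_e}M=W_{e-1}/W_e$. Thus $\dim\tau^aM/\tau^{a+1}M=d-e$ for $a_{e-1}\le a<a_e$, which gives $M\cong\bigoplus_eO/\tau^{a_e}$.
\end{proof}

\subsection{Blow-downs}
We treat $\bS$ and $\bH$ together. Let $T=\bS^\nu$ and $m=1$, or let $T=\bH^\nu$ and fix $m$ at least the Gotzmann number $\binom d2+1$. Let $\cG$ be the universal sheaf with its section in the first case, and the structure sheaf of the universal subscheme in the second. The direct image $\cW$ of $\cG(m)$ is a vector bundle of rank $dm+1$ on $T$. Along every arc there is an inclusion of lattices
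\[\phi_\gamma:\gamma^*\cW\hookrightarrow H^0(\cO_{\cC_\gamma}(m)),\]
where $\cC_\gamma$ is the family of branchcurves over $O$. For $\bS$ this is $W_{d-1}\subset W_0$. For $\bH$ it exists because the family of subschemes is the scheme-theoretic image of $\cC_\gamma$.

On a small open set $U\subset T$, choose a basis of $\cW$ and linear forms $z_0,z_1$ with no common zero on the curves. Put $p=z_1/z_0$ and trivialize $\cO(1)$ by $z_0$. For a set $s=\{s_1,\dots,s_k\}$ of basis elements and a curve $C\in U\cap\bR$, put
\begin{equation}\label{trace}
\theta_{s,n}(x_1,\dots,x_k)=\sum_{y_j\in C,\ p(y_j)=x_j}\det\big(s_i(y_j)\big)^n,\qquad1\le n\le d^k.
\end{equation}
This is a trace for the finite flat map $C^k\to(\PP^1)^k$. It is a polynomial in the $x_j$ whose coefficients are functions on $U\cap\bR$. Write $I_k$ for the ideal of $k\times k$ minors of a map.

\begin{lemm}\label{order}
For every arc $\gamma$ with limit in $U$,
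\[\min_{s,n}\ \tfrac1n\ord_\gamma\theta_{s,n}=\ord I_k(\phi_\gamma),\]
where the order of a polynomial is the least order of a coefficient.
\end{lemm}
\begin{proof}
Regard $w=\det(s_i(y_j))$ as an element of $H^0(\cO_{\cC_\gamma}(m))^{\otimes k}$, that is, as a section on the fiber power $\cC_\gamma^k$. Let $a$ be the least order of a maximal minor of $(\phi_\gamma s_1,\dots,\phi_\gamma s_k)$. Then $w=\tau^aw_0$, where $w_0$ is regular and nonzero on the closed fiber. So $\theta_{s,n}=\tau^{an}\mathrm{Tr}(w_0^n)$.

The closed fiber is reduced, and it is finite and flat of degree $d^k$ over $(\PP^1)^k$. Hence $w_0$ is not nilpotent on it. By Newton's identities, $\mathrm{Tr}(w_0^n)\not\equiv0\pmod\tau$ for some $n\le d^k$.
\end{proof}

In particular the coefficients of $\theta_{s,n}$ are regular on $U$. Put $N_k=(d^k)!$. Let $J_k$ be the integral closure of the ideal generated by the powers $c^{N_k/n}$, where $c$ is a coefficient of some $\theta_{s,n}$. Then
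\begin{equation}\label{ordJ}
\ord_\gamma J_k=N_k\ord I_k(\phi_\gamma).
\end{equation}
So $J_k$ does not depend on the choices and is an ideal sheaf on $T$. Define
\[\Sigma_e=V(J_{e+2})\subset\bS^\nu\quad(1\le e<d),\qquad\Sigma=V(J_{dm+1})\subset\bH^\nu,\]
and let $\bS_e$ be the blow-up of $\bS_{e-1}$ along the pull-back of $\Sigma_e$.

\begin{proof}[Proof of Theorem \ref{main}(3)]
We first find the support of $\Sigma_e$. Take an arc with limit $f_*\cO_C$ in $\bS$ and limit $C^b$ in $\bB$. The inclusion $\cF_{d-1}\subset\cF_0$ respects products, because it does so generically. It induces a finite surjection $C^b\to C$. As $C^b$ is reduced, the kernel of $\cO_C\to\cO_{C^b}$ is the nilradical, which is acyclic. So $\phi_\gamma$ has rank $h^0(\cO_{C_\red}(1))=\deg C_\red+1$ modulo $\tau$. By \eqref{ordJ}, $J_{e+2}$ vanishes exactly when $\deg C_\red\le e$.

Put $D_e=\sum_{j\le e}(e+1-j)E_j$. By Lemma \ref{elem} and \eqref{ordJ},
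\[J_{e+2}\cdot\cO_{\cB_{d-1}}=\cO(-N_{e+2}D_e).\]
Hence $\bB_{d-1}\to\bS^\nu$ lifts to a birational morphism $\bB_{d-1}\to\bS_{d-1}$. By Zariski's main theorem, it suffices to show that this contracts no curve.

Let $\Theta\to\cB_{d-1}$ be a complete curve which maps to a point of $\bS_{d-1}$. A multiple of each $D_e$ is pulled back from $\bS_{d-1}$. So all the $D_e$, and hence all the $E_e$, have degree $0$ on $\Theta$. The line bundle
\[\det\pi_*\cO_\cC(1)=\det\cW\otimes\cO(D_{d-1})\]
then has degree $0$ as well. The support of the sheaves is constant along $\Theta$, so by Lemma \ref{rigid} the curve maps to a point of $\bB_0$. Since $-E_e$ is ample relative to $\bB_{e-1}$, induction shows that $\Theta$ maps to a point of every $\bB_e$.
\end{proof}

\subsection{Comparison with $\bH$ and $\bM$}
\begin{proof}[Proof of Theorem \ref{main}(4)]
Let $I$ be the ideal of maximal minors of
\[H^0(\cO_{\PP^r}(m))\otimes\cO_{\cB_0}\to\pi_*\cO_\cC(m).\]
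It vanishes exactly where $f$ is not an embedding, by the choice of $m$ and because $f_*\cO_C(m)$ is globally generated. Let $\cB'$ be its blow-up, with exceptional divisor $E$ and coarse space $\bB'$. The minors are the Pl\"ucker coordinates of the Hilbert point. So $\bB'$ is the normalized closure of $\bR$ in $\bB\times\bH$, and $\det\pi_*\cO_\cC(m)=\det\cW\otimes\cO(E)$.

By \eqref{ordJ}, $J_{dm+1}\cO_{\cB'}=\cO(-N_{dm+1}E)$. The Hilbert limit of an arc is reduced if and only if its limit branchcurve is embedded, since both moduli spaces are separated. This identifies the support of $\Sigma$.

We also get a birational morphism from $\bB'$ to the blow-up of $\Sigma$. A contracted curve is constant in $\bH$ and has degree $0$ against $E$. By Lemma \ref{rigid} it is constant in $\bB$ too. This is impossible, as $\bB'$ is finite over $\bB\times\bH$. So the morphism is an isomorphism.
\end{proof}

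\begin{proof}[Proof of Theorem \ref{main}(2)]
Here $\Delta$ is the pull-back of the boundary divisor of the stack of stable maps to $\PP^r$. The stable maps over a given branchcurve are parameterized, finite-to-one, by $\prod\overline M_{0,n_i}$, with one factor for each point having $n_i\ge3$ branches. On each factor $-\Delta$ restricts to $\sum\psi_j-\delta=\kappa_1$, which is ample \cite{Cornalba}. So $-\Delta$ is relatively ample for $\bM^\nu\to\bB^\nu$, which gives the first assertion. The second follows from Zariski's main theorem.
\end{proof}

\section{Singularities for $d\ge4$}
In this section $X$ is homogeneous. Let $\beta$ be the class of the curves in $\bR$. The stack of genus $0$ stable maps of class $\beta$ is smooth with normal crossing boundary \cite{FP}, and it is irreducible \cite{KP}. Its coarse space is therefore $\bM$.

\subsection{A small resolution for $d=4$}
Let $\fC$ be the stack of pairs $(C,L)$, where $C$ has genus zero and $L$ is an ample, globally generated line bundle of degree $d$.

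\begin{lemm}\label{smooth}
The morphism $\fA(X)\to\fC$ is smooth. For $X=\PP^1$ it is also surjective.
\end{lemm}
\begin{proof}
Since $T_X$ is globally generated and $H^1(\cO_C)=0$, we have $H^1(f^*T_X)=0$. So $f$ extends over any infinitesimal deformation of $C$. The isomorphism $f^*\cO(1)\cong L$ extends too, again because $H^1(\cO_C)=0$. Two general sections of $L$ define a finite map to $\PP^1$.
\end{proof}

Now let $d=4$ and $\dim V=3$. By \eqref{split}, $\fA(\PP^1)_\red=[Y/GL(V)]$, where $Y$ is the reduced scheme of algebra structures on $\cO\oplus V\otimes\cO(-1)$ for which the second summand has trace zero. The trace-free part of $\Hom(S^2V,V)$ is the representation $\Lambda=\bigwedge^2S^2V^*\otimes\det V$. We use the following result.

\begin{theo}[Hahn--Miranda \cite{HM}; see also \cite{Wood}]\label{HM}
Consider the variety of commutative algebra structures on $\CC\oplus V$ in which $V$ has trace zero. Taking the $V$-component of the product identifies it with the cone of decomposable tensors $Q\wedge Q'$ in $\Lambda$. If the conics $Q$ and $Q'$ meet in a finite scheme, that scheme is the spectrum of the algebra.
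\end{theo}

Thus $Y$ consists of the linear maps $\eta:\CC^2\to\Lambda$ with decomposable values. A line in a Grassmannian of $2$-planes consists of planes through a fixed vector. So these are the maps $\eta_s=Q\wedge Q_s$ with $Q_s$ linear in $s\in\CC^2$. Put
\[\widetilde Y=\{([Q],\eta)\in\PP^5\times Y:\ \eta(\CC^2)\subset Q\wedge S^2V^*\}.\]
This is a vector bundle of rank $10$ over $\PP^5$. In particular $Y$ is irreducible; compare \cite{MP}.

\begin{proof}[Proof of Theorem \ref{four}]
The fiber of $\widetilde Y\to Y$ is a point, $\PP^1$ or $\PP^5$ according as $\eta$ has rank $2$, $1$ or $0$. These loci have codimension $0$, $5$ and $15$, so the resolution is small.

Kempf's theorem \cite{Kempf} says that the image of a birational collapsing of a completely reducible homogeneous bundle is normal with rational singularities. It applies to $\widetilde Y\to Y$ with the group $GL_6$. A birational morphism onto a smooth variety has exceptional locus of pure codimension one. So $Y$ is singular exactly where $\eta$ has rank at most $1$, that is, where $\eta_s=0$ for some $s\ne0$.

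If $\eta_s=0$, the relations of the algebra have no linear terms at the point over $s$, which thus has embedding dimension four. Conversely, the fiber through such a point has length four and embedding dimension three, so $\eta_s=0$.

Let $\Delta_{2,2}\subset\fC_\red$ be the closure of the locus of unions of two smooth conics. Its preimage in $Y$ is a proper irreducible subset. If $Q$ is a pair of lines and $Q_s$ is general, then $\{Q=Q_s=0\}\subset\PP^1\times\PP^2$ is such a union. So this preimage is a divisor, with strict transform $\{\det Q=0\}$. The latter is ample relative to $Y$. Hence $\widetilde Y$ is the pull-back of
\[\widetilde\fC=\Proj\bigoplus_{n\ge0}\cO_{\fC_\red}(n\Delta_{2,2}).\]
By Lemma \ref{smooth}, all these statements descend to $\fC_\red$ and pull back to $\fA(X)_\red$. In particular $\widetilde\fA(X)=\fA(X)\times_\fC\widetilde\fC$ is a small resolution of $\fA(X)_\red$.

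Finally, maps from $\PP^1$ are dense in $\fA(X)$, because $Y$ is irreducible. Those of class $\beta$ form an irreducible family. By Proposition \ref{modular}, $\bS$ is therefore the open substack of $\fA(X)_\red$ of S-stable maps of class $\beta$. We let $\widetilde\bS$ be its preimage in $\widetilde\fA(X)$.
\end{proof}

\subsection{Failure of the smooth comparison}
\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Restrict to the open set where the image cycle has no multiple component. There $C$ is reduced. Also $f_*\cO_C$ is stable, since its core contains $\cO_{f(C)}$. So the centers in Theorem \ref{main}(3) are empty, and $\bS^\nu=\bB^\nu$ there.

The exceptional locus of $\bM\to\bB^\nu$ consists of maps with at least four nodes, so it has codimension at least four. It meets our open set, since the fiber over $d$ distinct concurrent lines is $\overline M_{0,d}$. The target of a nontrivial small projective contraction is not $\QQ$-factorial, and so it does not have finite quotient singularities.

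(2) First let $d=4$. For $c\in\CC$, define a genus zero curve $C_c$ over $\PP^1$ by \eqref{split}, with $V=\langle e_1,e_2,e_3\rangle$ and
\[e_1^2=z_1e_2+cz_0e_3,\qquad e_1e_2=z_1e_3,\qquad e_1e_3=e_2^2=e_2e_3=e_3^2=0.\]
Map it to $\PP^4\subset\PP^r$ by
\[f_\tau:\quad(z_0:z_1:y:a:b)=(z_0:z_1:e_1:\tau e_3:\tau^2e_2).\]
For $\tau\ne0$ this is an embedding, and its image is a limit of smooth quartics by \S4.1. Since $e_1^3=z_1^2e_3$, the map $f_0$ is generically an embedding. So $F_c=f_{0*}\cO_{C_c}$ is stable. The quotient $F_c/\cO\cdot1$ is supported at $z_1=0$ and is killed by $z_1^2+cz_0y$ but not by $y$. Hence the $F_c$ are pairwise non-isomorphic.

On the image of $f_\tau$ we have $y^4=ya=a^2=ab=b^2=0$ and
\[yb=\tau z_1a,\qquad z_1^2a=\tau y^3,\qquad z_1b=\tau^2y^2-\tau cz_0a.\]
The ideal $(y^4,ya,yb,z_1^2a,z_1b,a^2,ab,b^2)$ has Hilbert polynomial $(4m-2)+3$. So it defines the flat limit $Z$ of the images, which does not depend on $c$. The closure of $\bR$ in $\bH\times\bS$ thus contains the infinitely many points $(Z,F_c)$. It would be finite over $\bH$ if $\bH^\nu\to\bS$ were a morphism.

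For $d>4$, attach a fixed smooth rational curve of degree $d-4$ which meets the plane of $z_0,z_1,y$ only in the reduced point $o=(0:1:0:0:0)$. Every $f_\tau$ is an embedding at $o$ with this plane as tangent space, so the unions have genus zero and vary flatly. Smoothing the quartic through $o$ deforms them to nodal trees, which lie in the closure of $\bR$. The same argument now applies.
\end{proof}

\section{Calculation of the Poincar\'e polynomials}
Let $X=Gr(k,n)$ be a Grassmannian of dimension at least three in its Pl\"ucker embedding, and let $d=4$. Write $P(Z)=\sum b_i(Z)q^{i/2}$ and $[j]=1+q+\dots+q^{j-1}$. The Kontsevich spaces $\bM(X,j)$ of degree $j$ have algebraic cohomology \cite{Oprea}, and their Poincar\'e polynomials are known \cite{GP,Bagnarol}. The lines through a point of $X$ form $\PP^{k-1}\times\PP^{n-k-1}$. Put
\begin{gather*}
u=q^{n-2},\qquad\ell=[k][n-k],\qquad\ell'(q)=\ell(q^2),\\
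\sigma=\frac{\ell^2+\ell'}2,\qquad\lambda=\frac{\ell^2-\ell'}2,\qquad\kappa=\frac{[2]\,P(\bM(X,2))}{P(X)}.
\end{gather*}

\begin{theo}\label{betti}
The intersection Poincar\'e polynomial of $\bS$ is
\[P(\widetilde\bS)=P(\bM)+\frac{P(X)}{[2]}\Big(\frac{q\,A_1}{q-1}+\frac{q[2]\,A_2}{(q-1)^2}+\frac{\ell\,A_3}{(q-1)^3}\Big),\]
where
\begin{align*}
A_1&=\kappa\big(q(u^2-q)+[2](u-q^2)\ell\big)+q\ell\big([3](u-q)\sigma+((2q+1)u-q^2(q+2))\lambda\big),\\
A_2&=q[2](u-q)^2\lambda+(u-q^2)\big((3q-1)u+q^2(q-3)\big)\sigma,\\
A_3&=(q^3+2q^2-3q+1)u^3-q^4(q^2-q+3)u^2\\
&\qquad+q^3(3q^2-q+1)u-q^6(q^3-3q^2+2q+1).
\end{align*}
\end{theo}
\begin{proof}
Spread out the constructions and work over a finite field $\FF_q$ of large characteristic. Let $|\cdot|$ denote the number of points, weighted by automorphisms. Since $\widetilde\bS$ is smooth and projective, by the Weil conjectures it suffices to prove the formula for point counts.

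\smallskip\noindent\emph{Step 1: Reduction to the target $\PP^1$.}
For a polarized genus zero curve $C$, let $n_X(C)$ be the number of maps to $X$ inducing the polarization. Define $\psi(C)$ by
\[n_X(C)=\tfrac{|X|}{[2]}\,\psi(C)\,n_{\PP^1}(C).\]
Let $I$ be a square-zero acyclic ideal. Then $H^1(f^*T_X\otimes I)=0$ and $h^0(f^*T_X\otimes I)=n\deg I$. Hence $\psi(C)=u^{\deg I}\psi(V(I))$. By Lemma \ref{simple}, this reduces the calculation of $\psi$ to reduced curves.

A reduced curve is a tree and has a rational point. Building a map outwards from that point, we see that $\psi$ is a product over the Galois orbits of components. A line contributes $\ell$ and a pair of conjugate lines contributes $\ell'$. Let $\rho$ be the contribution of a smooth conic. Counting $\bM(X,2)$ gives $\kappa=q^2\rho+[2]\sigma$.

For $p:C\to\PP^1$, define $\psi^s(C,p)$ recursively by $\psi(C)=\sum\psi^s(C',p')$. The sum is over all factorizations $C\to C'\xrightarrow{p'}\PP^1$ of $p$ with $C'$ of genus zero and $\cO_{C'}\subset\cO_C$. By \eqref{fact} and induction on the degree, the number of S-stable maps $C\to X$ is $\frac{|X|}{[2]}\sum_p\psi^s(C,p)$.

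\smallskip\noindent\emph{Step 2: Two expressions for $|\widetilde\fA(X)|$.}
By \eqref{fact}, $|\widetilde\fA(X)|-|\widetilde\bS|$ counts the points of $\widetilde\fA(X)$ together with a factorization through an S-stable map of smaller degree.

Over a reduced curve, the fibers of $\widetilde\fA(X)$ and of the stack of stable maps are both $\PP^1$ if there is a point with four branches. Otherwise both are a point. So $|\bM|$ counts the points of $\widetilde\fA(X)$ with $C$ reduced.

Let $\mu(I)=\mu(0,I)$ be the M\"obius function of the lattice of acyclic submodules of the nilradical. Then $\sum_I\mu(I)$ is $1$ if $C$ is reduced and $0$ otherwise. Moreover $\mu(I)=0$ unless $I$ is semisimple, in which case $I^2=0$ by Lemma \ref{simple}. So $|\bM|-|\widetilde\fA(X)|$ counts points together with a nonzero square-zero acyclic ideal $I$, with weight $\mu(I)$.

By Step 1, both counts can be made on $[\widetilde Y/GL(V)]$.

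\smallskip\noindent\emph{Step 3: Fixed loci.}
Grade $V=V_0\oplus V_1$ with $j=\dim V_1>0$, and give $\cO$ degree $0$. Give weight $i+i'-i''$ to the component of the product from degrees $i,i'$ to degree $i''$. Then $\cO\oplus V_0(-1)$ is a subalgebra if and only if no negative weight occurs. Likewise $V_1(-1)$ is a square-zero ideal if and only if no positive weight occurs. These conditions define the two attracting sets of a $\mathbb G_m$-action on the smooth variety $\widetilde Y$. By the Bia\l ynicki-Birula theorem, they are unions of affine bundles over the fixed components.

Let $Z_a$ be the fixed component on which $Q$ has degree $a$ in the variables $V_1^*$. Its tangent weights are $w-a$ (once) and $w+a-j$ (twice), where $w$ runs over the five degrees in $S^2V^*/Q$. Let $n_\pm$ be the number of positive or negative weights, minus $j(3-j)$. The pairs $(n_+,n_-)$ are
\[\begin{array}{c|ccc}
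&Z_0&Z_1&Z_2\\\hline
j=1&(3,2)&(3,1)&(8,3)\\
j=2&(3,2)&(7,1)&(6,1)\\
j=3&&&(10,0).
\end{array}\]
A fixed point $z$ gives a curve $C_z=\Spec(\cO\oplus V_0(-1))$ over $\PP^1$ and a module $I_z=V_1(-1)$ on it. The subalgebra, or the ideal and its quotient, do not change on passing to the limit. Step 2 therefore gives
\begin{equation}\label{sum}
|\widetilde\bS|-|\bM|=-\frac{|X|}{[2]}\sum_{j,a}\ \sum_{z\in Z_a(\FF_q)}
\frac{q^{n_+}\psi^s(C_z)+q^{n_-}u^j\mu(I_z)\psi(C_z)}{|GL_j|\,|GL_{3-j}|}.
\end{equation}

\smallskip\noindent\emph{Step 4: Enumeration.}
Put $G=|GL_2|$ and $\omega=q^2-1$. Let $\varphi$ denote a nonzero linear function of $s$.

For $j=3$ there are $[6]$ fixed points, each with $\psi=\psi^s=\ell$ and $\mu=-q^3$.

For $j=2$, a generator $v$ of $V_0$ acts on $V_1$ by a $2\times2$ matrix $M_s$ which is linear in $s$. By $GL(V_1)$-equivariance the components are as follows.
\begin{itemize}
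\item $Z_0$ consists of all trace-free $M_s$.
\item $Z_1$ is the product of $\PP^1$ with the space of scalar $M_s$.
\item $Z_2$ consists of a line in $\mathfrak{sl}_2$ and an $M_s$ with values in that line.
\end{itemize}
The curve $C_z$ is $v^2=-\det M_s$ in the trace-free case, and $(v-\varphi)(v+3\varphi)=0$ for $M_s=\varphi\cdot\mathrm{Id}$. Always $\psi^s=\psi-\ell$. The numbers of points of each type are:
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccc|cc}
\text{span of the }M_s&Z_0&Z_1&Z_2&\psi&\mu\\\hline
\text{non-Borel plane}&q^2G&0&0&\rho&-1\\
\text{Borel plane}&[2]G&0&0&\ell^2&0\\
\text{split line}&\binom{q+1}2\omega&0&\binom{q+1}2\omega&\ell^2&1\\
\text{non-split line}&\binom q2\omega&0&\binom q2\omega&\ell'&-1\\
\text{nilpotent line}&[2]\omega&0&[2]\omega&\ell u&0\\
\text{scalars}&0&[2]\omega&0&\ell^2&q\\
0&1&[2]&[3]&\ell u&q
\end{array}\]

For $j=1$ we have $\mu=-1$, and $C_z$ is the triple cover given by the binary cubic form $g_s(v)=v\wedge v^2$ on $V_0$ \cite{Miranda}. If $g\ne0$, its components and their multiplicities correspond to the factors of $g$ which involve $v$. By $GL(V_0)$-equivariance, up to a nonzero constant:
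\begin{itemize}
\item $Z_0=\{([h],l_s)\}$, with $g_s=hl_s$;
\item $Z_1=\{([l],h_s)\}$, with $g_s=lh_s$;
\item $Z_2$ is a point, with $g=0$.
\end{itemize}
Here $l,l_s$ are linear forms and $h,h_s$ are quadratic forms on $V_0$.

The subalgebras of degree two correspond to the rational common roots of the $g_s$. A simple root gives two rational lines, and a multiple root gives a double line. If there are $m_1$ and $m_2$ roots of these kinds, then
\[\psi^s=\psi-\ell-m_1(\ell^2-\ell)-m_2(\ell u-\ell).\]
In the next table $x,y,z$ are non-proportional rational linear forms and $\xi,\bar\xi$ are conjugate ones. The forms $l_s$ and $h_s$ are irreducible as forms in $(s,v)$.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccc|cc}
g_s&Z_0&Z_1&Z_2&\psi&(m_1,m_2)\\\hline
x\,h_s&0&q^2[2]G&0&\ell\rho&(1,0)\\
xy\,l_s&\binom{q+1}2G&q[2]G&0&\ell^3&(2,0)\\
\xi\bar\xi\,l_s&\binom q2G&0&0&\ell\ell'&(0,0)\\
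x^2l_s&[2]G&[2]G&0&\ell^2u&(0,1)\\
\varphi\,xyz&\binom q2[2]\omega&\binom q2[2]\omega&0&\ell^3&(3,0)\\
\varphi\,x\xi\bar\xi&\binom q2[2]\omega&\binom q2[2]\omega&0&\ell\ell'&(1,0)\\
\varphi\,x^2y&2q[2]\omega&2q[2]\omega&0&\ell^2u&(1,1)\\
\varphi\,x^3&[2]\omega&[2]\omega&0&\ell u^2&(0,1)\\
0&[3]&[2]&1&\ell u^2&(0,[2])
\end{array}\]
Insert these tables in \eqref{sum}. Substitute $q^2\rho=\kappa-[2]\sigma$, $\ell^2=\sigma+\lambda$ and $\ell'=\sigma-\lambda$, and collect terms. This gives the stated formula.
\end{proof}

\begin{exam}\upshape
For $X=\PP^3$ the difference $P(\widetilde\bS)-P(\bM)$ is
\[P(Gr(2,4))\,(2q^3+4q^4+8q^5+8q^6+8q^7+4q^8+2q^9).\]
The intersection Poincar\'e polynomial of the Simpson compactification of rational space quartics is therefore
\begin{multline*}
P(Gr(2,4))\,(1+2q+5q^2+12q^3+21q^4+29q^5+32q^6\\
+29q^7+21q^8+12q^9+5q^{10}+2q^{11}+q^{12}).
\end{multline*}
As a check, the count also makes sense for $X=\PP^1$. There no map of degree four is S-stable, and the formula gives $0$.
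\end{exam}

\end{document}
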